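\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\parhead}[1]{\medskip\noindent\textbf{#1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A Covering Argument for Parsa's Theorem on Embeddability of Joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parsa showed that a join of two simplicial complexes can embed into the Euclidean space of twice its dimension although neither factor has this property: it is enough that the van Kampen obstructions of both factors vanish modulo 2. We give a short proof. Two distinct points of a join differ in the first coordinate, in the second coordinate, or in height. The resulting cover of the deleted product shows that the modulo 2 embedding class of the join vanishes one dimension below the double dimension. The integer van Kampen obstruction is the Bockstein of that class, so it vanishes too.
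\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial complex of dimension $d$ always embeds into $\R^{2d+1}$. If it also embeds into $\R^{2d}$, it is said to \emph{embed into double dimension}. For $d\geq 3$ this happens exactly when an integer cohomology class, the van Kampen obstruction, is zero. This paper concerns the following question.

\begin{question}
Can the join $M*N$ embed into double dimension when neither $M$ nor $N$ does?
\end{question}

The earlier results all pointed to a negative answer. Gr\"unbaum \cite{Gru69} showed that a join of van Kampen--Flores complexes does not embed into double dimension. By the work of Bestvina, Kapovich and Kleiner \cite{BKK02}, the same holds whenever the obstructions of both factors are non-zero modulo 2. For joins with three points, see \cite{Mel22,PaSk20}. However, Melikhov \cite{Mel09} had found complexes whose obstruction is non-zero and yet vanishes modulo 2, and Parsa used them to give a positive answer.

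\begin{theorem}[Parsa {\cite[Theorem 1]{Pa22}}]\label{t:main}
Let $m,n\geq 2$. There are complexes $M$ and $N$, of dimensions $m$ and $n$, such that $M$ does not embed into $\R^{2m}$ and $N$ does not embed into $\R^{2n}$, while $M*N$ embeds into $\R^{2(m+n+1)}$. Every pair of complexes of these dimensions whose van Kampen obstructions are non-zero, but zero modulo 2, has these properties.
\end{theorem}

Parsa's proof computes explicit cochains for the Smith classes of a join. It applies the result to deleted joins, and returns to deleted products through the equivariant suspension theorem. Melikhov \cite{Mel22} gave a shorter proof, written for the join of one of his complexes with itself, in which the general case is implicit. He constructs a generic map of the join, determines its double points, and cancels the resulting class by a sequence of cobordisms of co-oriented points. Skopenkov \cite{Sk23} proposed simplifying this further by working with the obstructions themselves. We give such a proof.

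Our tool is the modulo 2 Smith index $I_2$ of a space with a free involution. Let $\wt K$ be the space of ordered pairs of distinct points of a $d$-dimensional complex $K$. The van Kampen obstruction of $K$ is zero modulo 2 exactly when $I_2(\wt K)\leq 2d$. The only fact about joins that we need is the following.

\begin{theorem}\label{t:index}
For any complexes $M$ and $N$,
\[ I_2(\wt{M*N})\leq I_2(\wt M)+I_2(\wt N)+1. \]
\end{theorem}

\parhead{Method of Proof}
If $M$ and $N$ did embed into double dimension, then $M*N$ would embed into $\R^{2m+2n+1}$, which is one dimension better than required. Theorem~\ref{t:index} says that this spare dimension is still there, modulo 2, when the factors are only assumed to have zero obstruction modulo 2. Passing from $\Z_2$ to $\Z$ coefficients costs at most one dimension, and so the integer obstruction of the join vanishes. We never choose a representative of an obstruction class, and the argument involves no signs or orientations.

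The two general facts that we use, Lemmas~\ref{l:cover} and~\ref{l:bock}, are not new. The first is the Lusternik--Schnirelmann cup product argument, standard for the index of Yang \cite{Yang54} and Conner and Floyd \cite{CoFl60}; see also \cite{DKV}. The second is a form of the inequality $I\leq I_2+1$, where $I$ is the integer Smith index. Parsa's paper contains this inequality and also, as a by-product of its cochain formulas, a modulo 2 upper bound for the index of a join. What we add is the observation that these two facts suffice, and a cover that lets us apply them directly to $\wt{M*N}$. As in both earlier proofs, the embedding itself comes from the classical theorem of van Kampen, Shapiro and Wu.

\parhead{Organization of the Paper}
Section~\ref{s:smith} defines the index and proves the two lemmas. Section~\ref{s:join} proves Theorem~\ref{t:index}, and Section~\ref{s:embed} deduces Theorem~\ref{t:main}. The existence of suitable factors is quoted in \cite{Pa22,Mel22} from \cite{Mel09}; for completeness we prove it in Section~\ref{ss:mel}. Section~\ref{s:disc} explains how the same argument gives the instability of the Smith index for every prime.

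\section{The Smith Index of a $\Z_2$-Space}\label{s:smith}

By a \emph{$\Z_2$-space} we mean a metrizable space $X$ with a fixed-point-free involution $t$. Spheres carry the antipodal involution, and all complexes are finite. The double cover $X\to X/t$ is classified by a map $c\colon X/t\to\R P^\infty$, unique up to homotopy.

Recall that $H^*(\R P^\infty;\Z_2)=\Z_2[u]$, where $u$ has degree 1. For $k\geq1$ we have
\[ H^{2k-1}(\R P^\infty;\Z)=0,\qquad H^{2k}(\R P^\infty;\Z)\cong\Z_2, \]
and the non-zero element $a_{2k}$ of the latter group reduces to $u^{2k}$ modulo 2.

\begin{definition}
Put $w(X)=c^*u$ and $A^{2k}(X)=c^*a_{2k}$. The class $A^{2k}(X)$ is the integer \emph{Smith class} of degree $2k$; its reduction modulo 2 is $w(X)^{2k}$. The \emph{modulo 2 Smith index} $I_2(X)$ is the least $j\geq 0$ with $w(X)^j=0$, or $\infty$ if there is none.
\end{definition}

These classes are natural under equivariant maps. In particular, an equivariant map $X\to Y$ gives $I_2(X)\leq I_2(Y)$. Note also that $I_2(S^0)=1$.

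\begin{lemma}\label{l:cover}
If $X$ is the union of invariant open sets $U_1,\dots,U_r$, then
\[ I_2(X)\leq I_2(U_1)+\dots+I_2(U_r). \]
\end{lemma}

\begin{proof}
We may assume that each $j_i=I_2(U_i)$ is finite. The class $w(X)^{j_i}$ restricts to zero on $U_i/t$, so it comes from $H^{j_i}(X/t,U_i/t;\Z_2)$. The product of these relative classes maps to $w(X)^{j_1+\dots+j_r}$, and it lies in $H^*\bigl(X/t,\bigcup_i U_i/t;\Z_2\bigr)=0$.
\end{proof}

\begin{lemma}\label{l:bock}
If $I_2(X)\leq 2k-1$, then $A^{2k}(X)=0$.
\end{lemma}

\begin{proof}
Let $\beta$ be the Bockstein homomorphism of $0\to\Z\to\Z\to\Z_2\to0$. It is injective on $H^{2k-1}(\R P^\infty;\Z_2)$, because $H^{2k-1}(\R P^\infty;\Z)=0$. Hence $a_{2k}=\beta(u^{2k-1})$. Applying $c^*$ gives $A^{2k}(X)=\beta\bigl(w(X)^{2k-1}\bigr)=0$.
\end{proof}

\section{The Smith Index of the Deleted Product of a Join}\label{s:join}

We do not distinguish a complex from its underlying space. The \emph{deleted product} of a complex $K$ is the $\Z_2$-space
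\[ \wt K=\{(z,z')\in K\times K : z\neq z'\},\qquad t(z,z')=(z',z). \]

\begin{proof}[Proof of Theorem~\ref{t:index}]
Write a point of $M*N$ as $z=(1-s)x+sy$, with $x\in M$, $y\in N$ and $s\in[0,1]$. The height $s$ is a continuous function of $z$. The coordinate $x$ is well defined and continuous where $s<1$, and so is $y$ where $s>0$. Write a second point as $z'=(1-s')x'+s'y'$, and consider three invariant open subsets of $\wt{M*N}$:
\[
U=\{s,s'<1,\ x\neq x'\},\qquad
V=\{s,s'>0,\ y\neq y'\},\qquad
W=\{s\neq s'\}.
\]
They cover $\wt{M*N}$. Indeed, a pair of distinct points with $s=s'$ lies in $U$ if $s=0$, in $V$ if $s=1$, and in at least one of $U$ and $V$ if $0<s<1$.

Sending $(z,z')$ to $(x,x')$, to $(y,y')$ and to the sign of $s-s'$ defines equivariant maps
\[ U\to\wt M,\qquad V\to\wt N,\qquad W\to S^0. \]
Thus $I_2(U)\leq I_2(\wt M)$, $I_2(V)\leq I_2(\wt N)$ and $I_2(W)\leq1$. Now apply Lemma~\ref{l:cover}.
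\end{proof}

\section{Embeddability of Joins}\label{s:embed}

The \emph{van Kampen obstruction} of a complex $K$ of dimension $d\geq1$ is
\[ \vartheta(K)=A^{2d}(\wt K)\in H^{2d}(\wt K/t;\Z). \]
It is zero modulo 2 if and only if $I_2(\wt K)\leq 2d$. Let $K^{\times2}_\Delta\subset\wt K$ be the union of the cells $\sigma\times\tau$ over all pairs of disjoint simplices of $K$. This cell complex is an equivariant deformation retract of $\wt K$ \cite{Sha57,Wu74}, so either space may be used in the definition. The definition in \cite{Pa22} uses $K^{\times 2}_\Delta$, and the one in \cite{Mel09} uses $\wt K$.

An embedding $f\colon K\to\R^{2d}$ gives an equivariant map $\wt K\to S^{2d-1}$, which sends $(z,z')$ to the direction of $f(z)-f(z')$. By naturality it forces $\vartheta(K)=0$. We recall the following classical results \cite{vKam33,Sha57,Wu74}; see \cite[Section 3]{Mel09} for a modern account. Parts (2) and (3) are used only in Section~\ref{ss:mel}.

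\begin{proposition}\label{p:classical}
Let $K$ be a complex of dimension $d\geq2$.
\begin{enumerate}
\item If $d\geq3$ and $\vartheta(K)=0$, then $K$ embeds piecewise linearly into $\R^{2d}$.
\item There is an equivariant map $\wt K\to S^{2d-1}$ if and only if $\vartheta(K)=0$.
\item If $K$ is the $d$-skeleton of the $(2d+2)$-simplex, then $\vartheta(K)\neq0$.
\end{enumerate}
\end{proposition}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $M$ and $N$ be any complexes of dimensions $m$ and $n$ whose obstructions are zero modulo 2. Put $d=m+n+1=\dim(M*N)$. By Theorem~\ref{t:index},
\[ I_2(\wt{M*N})\leq 2m+2n+1=2d-1. \]
Lemma~\ref{l:bock} gives $\vartheta(M*N)=0$. Since $d\geq3$, the join embeds into $\R^{2d}$ by Proposition~\ref{p:classical}(1).

If in addition $\vartheta(M)$ and $\vartheta(N)$ are non-zero, then neither factor embeds into double dimension. Complexes whose obstruction is non-zero, but zero modulo 2, exist in every dimension at least 2, by \cite[Example 3.6]{Mel09} or by Proposition~\ref{p:mel} below.
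\end{proof}

\subsection{Melikhov's Complexes}\label{ss:mel}

Fix $d\geq2$. Let $F$ be the $d$-skeleton of the $(2d+2)$-simplex, let $\sigma$ be one of its $d$-simplices, and let $F_0$ be $F$ without the interior of $\sigma$. Let $(C,Z)$ be the $(d-2)$-fold suspension of the pair $(\R P^2,\R P^1)$. Then $Z$ is a $(d-1)$-sphere, and its class has order 2 in $H_{d-1}(C;\Z)$ and is non-zero in $H_{d-1}(C;\Z_2)$.

Put $L_0=F_0\sqcup C$. Form $L$ by attaching a cylinder $T=S^{d-1}\times[0,1]$ to $L_0$, using PL homeomorphisms of its two ends onto $\partial\sigma$ and $Z$. Triangulate $L$ so that $F_0$, $C$ and $T$ are subcomplexes. Equivalently, $L$ is obtained from $F$ by cutting a small ball out of $\sigma$ and reattaching it by a map of degree 2.

\begin{proposition}[Melikhov \cite{Mel09}]\label{p:mel}
The class $\vartheta(L)$ is non-zero, and it is zero modulo 2.
\end{proposition}

\begin{proof}
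\emph{The subcomplex $L_0$ embeds into $\R^{2d}$.} Choose a $d$-simplex $\tau$ of $F$ disjoint from $\sigma$, and let $v$ be the one remaining vertex. Every simplex of $F$ other than $\sigma$ and $\tau$ lies in $\partial\sigma*\partial\tau*v$, and $\tau$ is the cone over $\partial\tau$ from its barycenter $b$. So $F_0$ is homeomorphic to a proper subset of the $2d$-sphere $\partial\sigma*\partial\tau*\{v,b\}$. Also, $\R P^2\subset\R^4$ gives $C\subset\R^{d+2}\subset\R^{2d}$. Hence $L_0$ embeds, and $w(\wt{L_0})^{2d}=0$.

\emph{The obstruction is zero modulo 2.} In this paragraph the coefficients are $\Z_2$. A simplicial $d$-cycle of $L$ contains all or none of the $d$-simplices of the connected manifold $T$. If it contained all of them, its part in $C$ would have boundary $Z$, which is impossible. So every $d$-cycle of $L$ lies in $L_0$. By the K\"unneth formula in the top dimension, every cellular $2d$-cycle of $L\times L$ lies in $L_0\times L_0$. This applies to the full preimage of any cellular $2d$-cycle of $L^{\times2}_\Delta/t$. Every such cycle therefore lies in $\wt{L_0}/t$, and $w(\wt L)^{2d}$ vanishes on it. Since $\Z_2$ is a field, $w(\wt L)^{2d}=0$.

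\emph{The obstruction is non-zero.} Otherwise Proposition~\ref{p:classical}(2) gives an equivariant map $g\colon\wt L\to S^{2d-1}$. The simplices of $F$ disjoint from $\sigma$ form a $d$-sphere $S$, and $(T\cup C)\times S\subset\wt L$. Since $2[\partial\sigma]=0$ in $H_{d-1}(T\cup C;\Z)$, we have $2[\partial\sigma\times S]=0$ in $H_{2d-1}(\wt L;\Z)$. Thus $g$ has degree zero on the closed connected oriented manifold $\partial\sigma\times S$. By Hopf's degree theorem this restriction is null-homotopic, so it extends over $\sigma\times S$. Now, in the original triangulation of $F$,
\[ F^{\times2}_\Delta=(F_0)^{\times2}_\Delta\cup(\sigma\times S)\cup(S\times\sigma). \]
The last two pieces are disjoint and are exchanged by $t$, and $\sigma\times S$ meets the first piece in $\partial\sigma\times S$. Use $g$ on the first piece, the extension on the second, and equivariance on the third. This defines an equivariant map $F^{\times2}_\Delta\to S^{2d-1}$, contradicting Proposition~\ref{p:classical}(3).
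\end{proof}

\section{Discussion}\label{s:disc}

Parsa derives Theorem~\ref{t:main} from an instability result \cite[Theorem 2(1)]{Pa22} for complexes $X$ and $Y$ with free actions of $\Z_p$, where $p$ is prime. Let $I$ be the first degree in which the integer Smith class vanishes, and $I_p$ the first degree in which its reduction modulo $p$ vanishes. The result says that $I(X*Y)\leq I(X)+I(Y)-1$ whenever $I_p(X)=I(X)-1$ and $I_p(Y)=I(Y)-1$. We did not need it, but our two steps prove it, in the form
\begin{equation}\label{e:p}
I(X*Y)\leq I_p(X*Y)+1\leq I_p(X)+I_p(Y)+1.
\end{equation}

To see this, let $J$ be the augmentation ideal of $\Lambda=\Z[\Z_p]$, and let $e\in H^1(\Z_p;J)$ be the class of $0\to J\to\Lambda\to\Z\to0$. The Smith class of degree $j$ is pulled back from the class of the periodic free resolution of $\Z$ over $\Lambda$, truncated after $j$ steps. Up to sign, $e^j$ is the corresponding class of the free resolution spliced from the sequences $0\to J^{\otimes(i+1)}\to\Lambda\otimes J^{\otimes i}\to J^{\otimes i}\to0$. Chain maps between the two resolutions give coefficient homomorphisms taking each class to the other. So $I$ and $I_p$ can be computed from the powers of $e$, pulled back to the orbit space.

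If such a power $e^j$ is zero modulo $p$, then $e^j=pb$ for some class $b$, and $e^{j+1}=(pe)b=0$ because $pe=0$. This is the first inequality of \eqref{e:p}. For the second, cover $X*Y$ by the open sets $\{s<1\}$ and $\{s>0\}$, which map equivariantly to $X$ and $Y$, and repeat the proof of Lemma~\ref{l:cover} with $e$ modulo $p$ in place of $w$.

The covering argument gives only upper bounds. It does not address the separate results of \cite{Pa22} on when the index is additive or when a join fails to embed.

\end{document}
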